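\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\dd}{\mathrm{d}}

\title{On the Polynomial Property of Lagrangians with\\ Reduced-Order Euler--Lagrange Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saunders proved that a Lagrangian of order $k$ in $m$ independent variables, whose Euler--Lagrange equations have order less than $2k$, is a polynomial of degree at most $p_k=\binom{m+k-1}{k}$ in the derivatives of order $k$. We prove this in a few lines from the fact that $p_k+1$ vectors in $\R^{p_k}$ are linearly dependent. The same setting gives a short proof that hyperaffine Lagrangians have equations of reduced order, and a counterexample to the conjectured converse.
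\end{abstract}

\noindent\emph{Key words:} Euler--Lagrange equations; reduced order; polynomial Lagrangian

\noindent\emph{Mathematics Subject Classification:} 58E30

\section{Introduction}

A Lagrangian $L$ containing derivatives of order at most $k$ has the Euler--Lagrange expressions
\begin{equation}\label{EL}
\varepsilon_\beta=\sum_{|I|\le k}(-1)^{|I|}\frac{\dd^{|I|}}{\dd x^I}\frac{\partial L}{\partial u^\beta_I},
\end{equation}
in which one expects to find derivatives of order $2k$. Sometimes they are absent. This happens when $L$ is affine in the derivatives of order $k$, and also for some nonlinear Lagrangians, such as $u_x(u_{xx}u_{yy}-u_{xy}^2)$. Saunders \cite[Theorem~3.2]{Sau} showed that whenever it happens, $L$ is a polynomial in the derivatives of order $k$, of degree at most the number $p_k$ of multi-indices of length $k$.

His proof rewrites a partial derivative of $L$ of order $p_k+1$ repeatedly, until every term vanishes. To show that the process ends, he assigns a weight to each list of multi-indices and uses the parallelogram rule to see that the weight increases. Another route to polynomiality is known in the theory of compensated compactness. There one shows that the directions in which a function is affine contain a basis, and changes coordinates accordingly; see \cite[Theorem~3.3(f)]{Sch}. With $n$ dependent variables that result gives the bound $np_k$, and it has to be refined to give $p_k$.

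The proof below reaches the bound $p_k$ by a single substitution, with no weights, iteration or change of coordinates. We collect the derivatives of order $p_k+1$ as the coefficients of a polynomial in $p_k+1$ covectors. This polynomial vanishes because the $k$-th powers of the covectors are linearly dependent.

The tools are borrowed. Contracting derivatives with covectors is familiar from the Legendre--Hadamard condition, and is used for higher-order problems in \cite{BCO} and \cite[Chapter~4]{And}. For $k=1$ our argument is the classical one for rank-one affine functions, going back to Ball \cite{Ball}; see also \cite[Section~4]{Gue}. Ball, Currie and Olver \cite{BCO} characterize the null Lagrangians $L(\nabla^k u)$ by the vanishing of the contracted derivatives whenever the covectors themselves are dependent. The point here is that the weaker hypothesis of reduced order still gives vanishing whenever their $k$-th powers are dependent. Finally, the operators we use and the determinant argument of Section~\ref{Shyp} appear in work of Ait El Manssour and Pogudin on arc spaces \cite[Section~4]{AP}, in a form corresponding to two independent variables.

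Section~\ref{Snot} fixes the notation, and Section~\ref{Spoly} contains the whole proof of the polynomial property. In Section~\ref{Shyp} we recover the other theorem of \cite{Sau}, on hyperaffine Lagrangians, together with the sharpness of the bound. In Section~\ref{Sdisc} we show that the converse conjectured in \cite{Sau} is false. No result from the papers cited is used in the proofs.

\section{Notation and conventions}\label{Snot}

Let $\pi\colon E\to M$ be a fibred manifold with an adapted chart $(x^i,u^\alpha)$, where $1\le i\le m$ and $1\le\alpha\le n$. The induced jet coordinates are $u^\alpha_I$, with $I\in\mathbb{N}^m$ a multi-index of length $|I|=\sum_i I(i)$; those with $|I|\ge1$ range over all of $\R$. We write $1_i$ for the multi-index of length one with $1_i(i)=1$. The total derivatives are
\[
\frac{\dd}{\dd x^i}=\frac{\partial}{\partial x^i}+\sum_{\alpha,I}u^\alpha_{I+1_i}\frac{\partial}{\partial u^\alpha_I}.
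\]

Fix $k\ge1$. A Lagrangian density on $J^k\pi$ has the local form $\lambda=L\,\dd x^1\wedge\dots\wedge\dd x^m$, with $L$ a smooth function of order at most $k$. Its Euler--Lagrange equations are \emph{projectable} if, in every adapted chart, the expressions \eqref{EL} do not depend on the coordinates of order $2k$.

The letters $J$ and $K$ always denote multi-indices of length $k$, of which there are $p_k=\binom{m+k-1}{k}$. There is no summation convention. For $\xi\in\R^m$ we put $\xi^I=\prod_i\xi(i)^{I(i)}$ and
\[
X_\alpha(\xi)=\sum_{K}\xi^K\frac{\partial}{\partial u^\alpha_K}.
\]
These vector fields have constant coefficients, so they all commute.

\section{The polynomial property}\label{Spoly}

The case $m=k=2$ shows the idea. For $\xi=(s,t)$ we have
\[
X_\alpha(\xi)=s^2\frac{\partial}{\partial u^\alpha_{xx}}+st\frac{\partial}{\partial u^\alpha_{xy}}+t^2\frac{\partial}{\partial u^\alpha_{yy}},
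\]
and projectability will mean that $L$ is annihilated by any product of two such fields with the same $\xi$. Among four triples $(s^2,st,t^2)$, one is a combination of the others. A product of four fields is therefore a combination of products with a repeated $\xi$, and so $L$ is at most cubic. The general case is no longer.

\begin{Lemma}\label{Lcrit}
The expressions \eqref{EL} are independent of the coordinates of order $2k$ if and only if
\begin{equation}\label{crit}
X_\alpha(\xi)X_\beta(\xi)L=0\qquad\text{for all $\alpha$, $\beta$ and all $\xi\in\R^m$}.
\end{equation}
\end{Lemma}

\begin{proof}
A total derivative raises the order by at most one, so the chain rule gives
\[
(-1)^k\varepsilon_\beta=\sum_{\alpha,J,K}u^\alpha_{J+K}\frac{\partial^2L}{\partial u^\alpha_J\,\partial u^\beta_K}+(\text{terms of order less than }2k).
\]
On the other hand,
\[
X_\alpha(\xi)X_\beta(\xi)L=\sum_{J,K}\xi^{J+K}\frac{\partial^2L}{\partial u^\alpha_J\,\partial u^\beta_K}.
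\]
For each $H$ of length $2k$, the coefficient of $u^\alpha_H$ in the first formula equals the coefficient of $\xi^H$ in the second.
\end{proof}

\begin{Theorem}[Saunders]\label{Tpoly}
Let $\lambda$ be a Lagrangian density on $J^k\pi$ with projectable Euler--Lagrange equations. In every adapted chart, $L$ is a polynomial of degree at most $p_k$ in the coordinates $u^\alpha_K$ of order $k$, with coefficients that are smooth functions of order less than $k$.
\end{Theorem}

\begin{proof}
Put $p=p_k$. Take any indices $\alpha_0,\dots,\alpha_p$ and any $\xi_0,\dots,\xi_p\in\R^m$, and let
\[
F=X_{\alpha_0}(\xi_0)X_{\alpha_1}(\xi_1)\cdots X_{\alpha_p}(\xi_p)L .
\]
The $p+1$ vectors $(\xi_r^K)_K$ lie in $\R^p$, so one of them is a combination of the others. Thus, for some $s$ and some real numbers $c_r$, we have $\xi_s^K=\sum_{r\ne s}c_r\xi_r^K$ for all $K$, and hence
\[
X_{\alpha_s}(\xi_s)=\sum_{r\ne s}c_rX_{\alpha_s}(\xi_r).
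\]
Substitute this in $F$. The term with index $r$ contains both $X_{\alpha_s}(\xi_r)$ and $X_{\alpha_r}(\xi_r)$. As the fields commute, it vanishes by \eqref{crit}.

So $F=0$ for all $\xi_0,\dots,\xi_p$. But $F$ is a polynomial in the components of $\xi_0,\dots,\xi_p$, and the coefficient of its monomial $\xi_0^{K_0}\cdots\xi_p^{K_p}$ is
\[
\frac{\partial^{p+1}L}{\partial u^{\alpha_0}_{K_0}\cdots\partial u^{\alpha_p}_{K_p}} .
\]
All these derivatives therefore vanish, and $L$ equals its Taylor polynomial of degree $p$ in the variables $u^\alpha_K$ about $u^\alpha_K=0$.
\end{proof}

\section{Hyperaffine Lagrangians}\label{Shyp}

Hyperaffine Lagrangians are defined in \cite[Sections~4 and~5]{Sau} through wedge products of hyperforms. We need only the coordinate form of that definition. The density $\lambda$ on $J^k\pi$ is \emph{hyperaffine} if, in each adapted chart, $L$ is a sum of $p_q\times p_q$ determinants
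\begin{equation}\label{det}
\det\Bigl(\theta_{r,\Jc}+\sum_{\alpha}\sum_{|I|=k-q}\theta^I_{r,\alpha}\,u^\alpha_{I+\Jc}\Bigr)_{1\le r\le p_q,\ |\Jc|=q}.
\end{equation}
Here $q$ may take any of the values $1,\dots,k$ in each term, $p_q=\binom{m+q-1}{q}$, and the functions $\theta$ have order less than $k$.

To check \eqref{crit} it is convenient to make the translation
\begin{equation}\label{shift}
u^\alpha_K\longmapsto u^\alpha_K+a^\alpha\xi^K,\qquad a\in\R^n.
\end{equation}
Then $X_\alpha(\xi)X_\beta(\xi)L$ is the derivative $\partial^2/\partial a^\alpha\partial a^\beta$ of the translated function at $a=0$. We also use a standard property of determinants.
\begin{itemize}
\item[$(*)$] If multiples $b_1\eta,b_2\eta,\dots$ of a fixed vector $\eta$ are added to the rows of a square matrix, its determinant is an affine function of $(b_1,b_2,\dots)$. The same holds for columns.
\end{itemize}
Indeed, in the multilinear expansion every term containing $\eta$ twice is zero.

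\begin{Theorem}[{\cite[Theorem~5.1]{Sau}}]\label{Thyp}
The Euler--Lagrange equations of a hyperaffine Lagrangian density are projectable.
\end{Theorem}

\begin{proof}
The translation \eqref{shift} adds to row $r$ of \eqref{det} the fixed vector $(\xi^\Jc)_\Jc$ multiplied by $\sum_{\alpha,I}\theta^I_{r,\alpha}a^\alpha\xi^I$. By $(*)$ the determinant is affine in $a$, so Lemma~\ref{Lcrit} applies.
\end{proof}

\begin{Corollary}[{\cite[Corollary~5.2]{Sau}}]
If $n\ge p_k$, the degree $p_k$ in Theorem~\ref{Tpoly} is attained.
\end{Corollary}

\begin{proof}
The function $L=\det(u^\alpha_K)_{1\le\alpha\le p_k,\,|K|=k}$ has degree $p_k$ and is of the form \eqref{det} with $q=k$.
\end{proof}

\section{Discussion}\label{Sdisc}

Saunders conjectured that every Lagrangian density with projectable Euler--Lagrange equations is hyperaffine, and he proved the corresponding statement for the quadratic terms of $L$ \cite[Section~6]{Sau}. Lemma~\ref{Lcrit} lets us show that the conjecture fails in degree four.

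Take $k=2$ and $m=n=3$, with independent variables $x,y,z$ and dependent variables $u,v,w$. Let $U$, $V$, $W$ be the symmetric $3\times3$ matrices of second derivatives of $u$, $v$, $w$, and put
\begin{equation}\label{example}
L=\frac{\partial}{\partial t}\Big|_{t=0}\det(U+tVAW)=\operatorname{tr}\bigl(\operatorname{adj}(U)\,VAW\bigr),
\qquad
A=\begin{pmatrix}0&1&0\\-1&0&0\\0&0&0\end{pmatrix}.
\end{equation}

\begin{Proposition}
The second-order Lagrangian \eqref{example} has projectable Euler--Lagrange equations but is not hyperaffine.
\end{Proposition}

\begin{proof}
Regard $\xi$ as a column vector, and call the three parameters in \eqref{shift} $a$, $b$, $c$. The translation adds $a\xi\xi^T$, $b\xi\xi^T$, $c\xi\xi^T$ to $U$, $V$, $W$ respectively. Each equation in \eqref{crit} involves at most two of the parameters. It is therefore enough to show that $L$ is affine in any two of them when the third is zero.

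If $c=0$, the matrix $U+tVAW$ changes by $\xi(a\xi^T+tb\,\xi^TAW)$. If $b=0$, it changes by $(a\xi+tc\,VA\xi)\xi^T$. In both cases $(*)$ shows that its determinant is affine in the remaining two parameters for every $t$, and hence so is $L$. If $a=0$, then since $\xi^TA\xi=0$ the matrix $VAW$ changes by $b\,\xi\xi^TAW+c\,VA\xi\xi^T$, and the trace formula shows that $L$ is affine in $(b,c)$. The equations are thus projectable.

The polynomial $L$ is homogeneous of degree four. It is nonzero, because at $U=\operatorname{diag}(1,1,0)$ it equals $v_{xz}w_{yz}-v_{yz}w_{xz}$. However, each determinant \eqref{det} now has degree at most three in the second derivatives. For $q=1$ it is a $3\times3$ determinant with affine entries. For $q=2$ the second-order part of each row is a combination of the three vectors $(u_\Jc)_\Jc$, $(v_\Jc)_\Jc$, $(w_\Jc)_\Jc$, and a nonzero term of the multilinear expansion contains each of them at most once. So $L$ is not a sum of such determinants.
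\end{proof}

A list of all solutions of \eqref{crit} must therefore contain more than the determinants \eqref{det}. We do not attempt such a classification here.

\begin{thebibliography}{9}

\bibitem{AP}
Ait El Manssour R., Pogudin G., Wronskians form the inverse system of the arcs of a double point, arXiv:2405.08964.

\bibitem{And}
Anderson I.M., The variational bicomplex, Technical report, Utah State University, 1989.

\bibitem{Ball}
Ball J.M., Convexity conditions and existence theorems in nonlinear elasticity, \textit{Arch. Rational Mech. Anal.} \textbf{63} (1977), 337--403.

\bibitem{BCO}
Ball J.M., Currie J.C., Olver P.J., Null Lagrangians, weak continuity, and variational problems of arbitrary order, \textit{J.~Funct. Anal.} \textbf{41} (1981), 135--174.

\bibitem{Gue}
Guerra A., Extremal rank-one convex integrands and a conjecture of \v{S}ver\'ak, arXiv:1812.06689.

\bibitem{Sau}
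Saunders D., On Lagrangians with reduced-order Euler--Lagrange equations, \textit{SIGMA} \textbf{14} (2018), 089, 13~pages, arXiv:1801.06888.

\bibitem{Sch}
Schiffer S., A sufficient and necessary condition for $\mathcal{A}$-quasiaffinity, arXiv:2111.07151.

\end{thebibliography}
\end{document}
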